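\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\om}{\omega^{(2)}_G}

\title{An Elementary Proof of the Adiabatic Property\\
of Ground States in Non-Smooth Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sanchez Sanchez and Schrohe proved that the Klein-Gordon ground state on a
spatially compact ultrastatic spacetime of class $C^\tau$, $\tau>2$, satisfies
the microlocal spectrum condition at every Sobolev order below $\tau-\frac32$.
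We give a short proof that needs neither pseudodifferential operators nor a
propagation of singularities theorem. We combine a Lipschitz estimate for the
two-point function in terms of the metric with an energy estimate for vector
fields adapted to one geodesic. The same proof covers $C^{1,1}$ metrics.
\end{abstract}

\section{Introduction}

Metrics of finite regularity arise both in models of relativistic matter and in
the Cauchy problem for Einstein's equations. It is therefore natural to ask how
much of the short distance structure of a quantum field survives on such a
background. Here we consider the Klein-Gordon equation
\begin{equation}\label{kg}
P\phi:=(\partial_t^2-\Delta_h+m^2)\phi=0,\qquad m>0,
\end{equation}
on $M=\R\times\Sigma$ with the ultrastatic metric $g=dt^2-h$. The manifold
$\Sigma$ is smooth, closed and three-dimensional, and $h$ is a Riemannian metric
of class $C^\tau$.

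For smooth $h$ the ground state is a Hadamard state by the work of Fulling,
Narcowich and Wald \cite{fnw}. Radzikowski \cite{rad} expressed the Hadamard
property as a wavefront set condition, and Junker and Schrohe \cite{js} used its
Sobolev version to define adiabatic states. In finite regularity, Sanchez Sanchez
and Schrohe \cite{ss} showed that the two-point function of the ground state
satisfies
\begin{equation}\label{goal}
WF'^{\,\tau-\frac32-\epsilon}(\om)\subset C^+\qquad(\tau>2,\ \epsilon>0).
\end{equation}
Their proof rests on the calculus of non-smooth symbols and on the propagation
theorem of Bony and Taylor \cite{bony,taylor,tools}, of which sharper forms are
given in \cite{smith14,roz}. It also uses Weyl's law for non-smooth metrics, an
auxiliary bisolution and three results of \cite{causal}: a microelliptic
estimate, a spectral description of the Sobolev spaces on $M\times M$ and the
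support property of the causal propagator.

We prove \eqref{goal} without any of these (Theorem \ref{main}). At frequency
$\Lambda$ we mollify $h$ on a scale $\ell$ slightly larger than $\Lambda^{-1}$.
By an algebraic identity, this changes the two-point function by $O(\ell^\tau)$
in operator norm. For the mollified metric, the energy inequality and integration
by parts give rapid decay away from $C^+$. Plancherel's theorem then yields the
exponent $\tau-\frac32$. Apart from the spectral theorem, these are the only
analytic tools needed.

The individual techniques have a long history. Mollifying coefficients on a
frequency dependent scale goes back to Colombini, De Giorgi and Spagnolo
\cite{cds}, and our scale is that of the symbol smoothing in \cite{taylor,ss}.
Smith \cite{smith98,smith14} used wave packets and weighted phase space estimates
for rough wave equations. His work is the closest in spirit to Section
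\ref{packets}, where the weights are replaced by vector fields. Commuting vector
fields with the wave operator is the method of Klainerman \cite{kl} and of
Melrose and Ritter \cite{mr}, and controlling position and momentum relative to a
classical trajectory is familiar from Hepp \cite{hepp}. Lemma \ref{lip} is a
simple double operator integral estimate in the sense of Birman and Solomyak
\cite{bs}. The dependence of solutions on a $C^{1,1}$ metric was studied by Salo
\cite{salo}.\\

{\bf Outline of the paper:} Section 2 recalls the notion of an adiabatic state.
Section 3 describes the smoothing. Section 4 contains the Lipschitz estimate, the
estimates for wave packets and the main theorem.

\section{Adiabatic States in Non-smooth Spacetimes}

Points of $M$ are denoted by $\tx=(t,x)$, $\ty=(s,y)$ and covectors by
$\txi=(\xi_0,\xi)$, $\teta=(\eta_0,\eta)$. The integral curves of the Hamiltonian
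vector field of $\frac12(\xi_0^2-h^{ij}\xi_i\xi_j)$ are the cotangent lifts of the
geodesics of $g$. We write $(\tx,\txi)\sim(\ty,\teta)$ if the two points lie on
the same integral curve, and set
\[
C^+=\{(\tx,\txi,\ty,\teta);\ (\tx,\txi)\sim(\ty,\teta),\ \eta_0=|\eta|_{h(y)}>0\}.
\]

Let $u\in\mathcal D'(M\times M)$ and $\sigma\in\R$. A point
$(\tx_*,\txi_*,\ty_*,\teta_*)\in T^*(M\times M)\setminus0$ lies outside
$WF'^{\,\sigma}(u)$ if, in local coordinates,
\begin{equation}\label{wf}
\int_\Gamma(1+|\txi|+|\teta|)^{2\sigma}\,
|\widehat{\chi u}(\txi,-\teta)|^2\,d\txi\,d\teta<\infty
\end{equation}
for some conic neighbourhood $\Gamma$ of $(\txi_*,\teta_*)$ and some test function
$\chi$ with $\chi(\tx_*,\ty_*)\neq0$. Our convention is
$\hat f(\zeta)=\int e^{-iz\cdot\zeta}f(z)\,dz$.

\begin{Definition}[\cite{js,ss}]
A quasifree state with two-point function $\omega^{(2)}$ is adiabatic of order $N$
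if $WF'^{\,\sigma}(\omega^{(2)})\subset C^+$ whenever $\sigma\le N+\frac32$.
\end{Definition}

As in \cite{ss}, $C^\tau$ is the H\"older space for non-integer $\tau$ and the
Zygmund space for integer $\tau$. Since $C^\tau\subset C^{\tau'}$ for $\tau'<\tau$
and $\epsilon$ is arbitrary, it suffices to prove \eqref{goal} for non-integer
$\tau>2$. We assume this from now on.

\section{Smoothing of Non-smooth Coefficients}

\subsection{Function Classes}

Fix $0<\delta\le\frac12$. For a large frequency $\Lambda$ put
\[
\ell=\Lambda^{\delta-1},\qquad\rho=\Lambda^{-\delta},\qquad
\text{so that}\quad \ell\le\rho\quad\text{and}\quad\ell\Lambda=\rho^{-1}.
\]
The functions below depend on $\Lambda$ and on further parameters, namely points
and covectors. All constants are independent of $\Lambda$ and of these parameters.

\begin{Definition}
A family of smooth functions $a$ belongs to $\cS^k$, $k=0,1,2$, if
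\[
|\partial^\alpha a|\le C_\alpha\,\ell^{-\max(|\alpha|-k,0)}
\qquad\text{for all }\alpha
\]
on compact subsets of fixed charts. We denote by $\cQ$ the differential operators
of order at most one with coefficients in $\cS^0$.
\end{Definition}

Each $\cS^k$ is stable under products and under composition with smooth
functions, and $\ell\cQ$ maps $\cS^0$ to itself. If $a\in\cS^0$ is supported
within distance $C\rho$ of a zero of $b\in\cS^1$, then
\begin{equation}\label{zero}
\rho^{-1}b\,a\in\cS^0 .
\end{equation}
Indeed, $\rho^{-1}b$ is bounded on the support of $a$, and for $\alpha\ne0$ we have
$|\rho^{-1}\partial^\alpha b|\le C_\alpha\rho^{-1}\ell^{1-|\alpha|}
\le C_\alpha\ell^{-|\alpha|}$.

\subsection{Smoothing}

Choose a real $\kappa\in C_0^\infty(\R^3)$ with integral one and vanishing moments
of orders $1,\dots,[\tau]$. For compactly supported $a\in C^\tau(\R^3)$ let
$a^\#=a*\ell^{-3}\kappa(\cdot/\ell)$. Then
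\begin{equation}\label{smooth}
\|a-a^\#\|_{L^\infty}\le C\ell^\tau,\qquad
\|a-a^\#\|_{C^1}\le C\ell,\qquad a^\#\in\cS^2 .
\end{equation}
The first two properties follow from Taylor's formula. For the third, let all
derivatives beyond the second fall on $\kappa$. Applying this to the components of
$h$, after a partition of unity, we obtain for large $\Lambda$ a smooth Riemannian
metric $h^\#$ satisfying \eqref{smooth}. Objects built from $h^\#$ carry the
superscript $\#$. The $L^2(\Sigma)$-norms of $h$ and $h^\#$ are uniformly
equivalent. We write $\|\cdot\|$ for either of them and for the operator norm.

\section{The Two-Point Function of the Ground State}

Let $A=-\Delta_h+m^2$ be the selfadjoint operator defined by the forms
\[
(u,v)=\int_\Sigma uv\,dv_h,\qquad
q(u,v)=\int_\Sigma(h^{ij}\partial_iu\,\partial_jv+m^2uv)\,dv_h,
\qquad u,v\in H^1(\Sigma).
\]
It has an orthonormal basis of real eigenfunctions $\phi_j$ with eigenvalues
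$\lambda_j^2$, $\lambda_j\ge m$. Put
\[
K(t)=A^{-1/2}e^{itA^{1/2}},\qquad\text{so that }\|K(t)\|\le C.
\]
With the conventions of \cite{ss}, the two-point function of the ground state is
the kernel of $K(t-s)$ with respect to $dv_h$:
\begin{equation}\label{kernel}
\om(t,x;s,y)=\sum_j\lambda_j^{-1}e^{i\lambda_j(t-s)}\phi_j(x)\phi_j(y).
\end{equation}

\subsection{Dependence on the Metric}

\begin{Lemma}\label{lip}
$\|K(t)-K^\#(t)\|\le C(1+|t|)\,\|h-h^\#\|_{L^\infty}$.
\end{Lemma}

\begin{proof}
Let $\phi_k^\#$ and $\mu_k^2$ be the eigenfunctions and eigenvalues of $A^\#$. Put
$p_{jk}=(\phi_j,\phi_k^\#)$, $p^\#_{jk}=(\phi_j,\phi_k^\#)^\#$ and
\[
F_{jk}=p_{jk}-p_{jk}^\#,\qquad
E_{jk}=(q-q^\#)\Big(\frac{\phi_j}{\lambda_j},\frac{\phi_k^\#}{\mu_k}\Big)
=\frac{\lambda_j}{\mu_k}\,p_{jk}-\frac{\mu_k}{\lambda_j}\,p^\#_{jk}.
\]
The systems $\phi_j/\lambda_j$ and $\phi_k^\#/\mu_k$ are orthonormal for $q$ and
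$q^\#$, and none of the forms contains a derivative of the metric. Hence the
matrices $E$ and $F$ have operator norm at most $C\|h-h^\#\|_{L^\infty}$. Dropping
the indices, we have
\[
E\mp F=(\lambda\mp\mu)\Big(\frac p\mu\pm\frac{p^\#}\lambda\Big).
\]
The matrix of $K(t)-K^\#(t)$ in the two eigenbases therefore has the entries
\[
\Big(\frac{e^{it\lambda}}\lambda-\frac{e^{it\mu}}\mu\Big)p
=\frac{e^{it\lambda}}{\lambda}F
+\frac{e^{it\lambda}-e^{it\mu}}{2(\lambda-\mu)}(E-F)
-\frac{e^{it\lambda}+e^{it\mu}}{2(\lambda+\mu)}(E+F).
\]
Here
\[
\frac{e^{it\lambda}-e^{it\mu}}{\lambda-\mu}
=i\int_0^te^{ir\lambda}e^{i(t-r)\mu}\,dr,\qquad
\frac1{\lambda+\mu}=\int_0^\infty e^{-r\lambda}e^{-r\mu}\,dr,
\]
and the first formula defines the quotient when $\lambda=\mu$. Multiplying the
entries of a matrix by one of these integrands amounts to multiplying the matrix
on both sides by diagonal ones. Thus the two quotients increase the operator norm
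by factors of at most $|t|$ and $1/(2m)$, and the lemma follows.
\end{proof}

\subsection{Wave Packets for the Smoothed Metric}\label{packets}

A \emph{wave packet} with centre $(s',y')$ and frequency $\teta$,
$|\teta|\le2\Lambda$, is a function given in a chart by
\[
f(s,y)=\psi(s)e^{is\eta_0}\,w(y),\qquad w(y)=\varphi(y)e^{iy\cdot\eta},
\]
where $\psi,\varphi\in\cS^0$ are supported within distance $C\rho$ of $s'$ and
$y'$. The centre ranges over a fixed compact subset of the chart. We first locate
a packet in the spectrum.

\begin{Lemma}\label{spec}
Let $\nu=|\eta|_{h^\#(y')}$. For every $N$,
\[
|\hat\psi(\zeta)|\le C_N(1+\ell|\zeta|)^{-N},\qquad
\|(A^\#-\nu^2)^Nw\|\le C_N(\Lambda^2\rho)^N .
\]
\end{Lemma}

\begin{proof}
The first estimate follows by integration by parts. By the product rule,
\[
\frac{(A^\#-\nu^2)w}{\Lambda^2\rho}
=\Big(\rho^{-1}\frac{|\eta|^2_{h^\#(y)}-\nu^2}{\Lambda^2}\,\varphi
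+\ell Q\varphi+\rho\ell^2A^\#\varphi\Big)e^{iy\cdot\eta}
\]
with $Q\in\cQ$. The bracket is supported in the support of $\varphi$ and lies in
$\cS^0$ by \eqref{zero}. Iterating gives the second estimate.
\end{proof}

Next we follow a packet in time. Assume $\eta_0\ge c\Lambda$ for a fixed $c>0$. Let
$H^\#$ be the Hamiltonian vector field of $\frac12(\xi_0^2-|\xi|_{h^\#}^2)$, and let
\[
\gamma(t)=(t,x(t);1,\theta(t)),\qquad x(s')=y',\quad\theta(s')=\eta/\eta_0,
\]
be an integral curve. It need not be null. As $|\theta|_{h^\#}$ is conserved,
$(x(t),\theta(t))$ stays in a fixed compact subset of $T^*\Sigma$. The coefficients
of $H^\#$ lie in $\cS^1$, so $(H^\#)^kb=O(\ell^{-\max(k-2,0)})$ for every fixed
smooth function $b$ on $T^*\Sigma$. In other words, $b(x(t),\theta(t))\in\cS^2$.

Fix a smooth embedding $z=(z^1,\dots,z^n):\Sigma\to\R^n$, and let $X_j$ be the
tangential part of $\partial/\partial z^j$. Every vector field $W$ on $\Sigma$ then
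equals $\sum_j(Wz^j)X_j$. With $\theta_j(t)=\langle\theta(t),X_j(x(t))\rangle$ we
define the vector fields
\[
V_j=X_j-\theta_j(t)\,\partial_t,\qquad
V_{n+j}=\big(z^j-z^j(x(t))\big)\,\partial_t,\qquad j=1,\dots,n,
\]
on $M$. Their coefficients lie in $\cS^2$, and their symbols
$v_j(\tx,\txi)=\langle\txi,V_j(\tx)\rangle$ satisfy
\begin{equation}\label{cut}
\{\xi_0=1,\ v_1=\dots=v_{2n}=0\}=\gamma(\R).
\end{equation}
Put $Y_j=\ell V_j$. For a word $\alpha=(j_1,\dots,j_k)$ of length $|\alpha|=k$ write
$Y^\alpha=Y_{j_1}\cdots Y_{j_k}$. Finally, let $L=(A^\#)^{1/2}$ and
\[
(G^\#f)(t)=\int_\R L^{-1}\sin\big((t-s)L\big)f(s)\,ds .
\]

\begin{Lemma}\label{energy}
$\|(Y^\alpha G^\#f)(t)\|\le C_{\alpha,T}$ for every word $\alpha$ and $|t|\le T$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{comm}
[P^\#,V_k]\in\cQ+\sum_{j=1}^{2n}\cQ\,V_j .
\end{equation}
The commutator has order two. Its leading coefficients lie in $\cS^1$ and the
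others in $\cS^0$. Express it through $\partial_t$ and the $X_j$, substitute
$X_j=V_j+\theta_j\partial_t$ and move the $V_j$ to the right. Up to terms allowed in
\eqref{comm}, this leaves $b\,\partial_t^2$ with $b\in\cS^1$.

The principal symbol of the commutator is a constant multiple of $H^\#v_k$, which
vanishes on $\gamma$ because $v_k$ does. The second order symbols of the terms in
$\cQ V_j$ vanish there as well. Hence $b(t,x(t))=0$. Extend $b$ to $\R\times\R^n$
by means of a fixed tubular neighbourhood and cutoff. Then
\[
b=\sum_{j=1}^nb_j\,\big(z^j-z^j(x(t))\big),\qquad
b_j=\int_0^1(\partial_{z^j}b)\big(t,rz+(1-r)z(x(t))\big)\,dr\in\cS^0 .
\]
Thus $b\,\partial_t^2-\sum_jb_j\partial_tV_{n+j}\in\cQ$, which proves \eqref{comm}.

Since $[Y_j,\cQ]\subset\cQ$, Eq.~\eqref{comm} and induction on $|\alpha|$ give
\begin{equation}\label{system}
P^\#Y^\alpha=Y^\alpha P^\#+\sum_{|\beta|\le|\alpha|}Q_{\alpha\beta}Y^\beta,
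\qquad Q_{\alpha\beta}\in\cQ .
\end{equation}
Moreover, for $a\in\cS^0$ supported within distance $C\rho$ of $(s',y')$,
\[
Y_j\big(a\,e^{i\ty\cdot\teta}\big)
=\big(Y_ja+i\rho^{-1}v_j(\ty,\teta/\Lambda)\,a\big)e^{i\ty\cdot\teta}.
\]
The function $v_j(\cdot,\teta/\Lambda)$ vanishes at $(s',y')$ by the choice of
$\gamma$, so the new amplitude lies in $\cS^0$ by \eqref{zero}. It follows that
$|Y^\alpha f|\le C_\alpha$.

Enlarge $T$ so that $f$ is supported in $|t|<T$. By Duhamel's formula,
$G^\#f=u_+-u_-$, where $u_\pm$ is the smooth solution of $P^\#u_\pm=f$ that vanishes
near $t=\mp T$. The energy norm
$\mathcal E(u)=(\|\partial_tu\|^2+\|Lu\|^2)^{1/2}$ satisfies
$|\frac d{dt}\mathcal E(u)|\le\|P^\#u\|$, and $\|Qu\|\le C\mathcal E(u)$ for
$Q\in\cQ$. By \eqref{system}, the sum
$\mathcal E_N=\sum_{|\alpha|\le N}\mathcal E(Y^\alpha u_\pm)$ therefore obeys
\[
\Big|\frac{d\mathcal E_N}{dt}\Big|\le C_N(1+\mathcal E_N)\quad\text{a.e. on }[-T,T],
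\qquad\mathcal E_N(\mp T)=0 .
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{The Wavefront Set Condition}

For cutoffs $\psi_1(t)\varphi_1(x)$ and $\psi_2(s)\varphi_2(y)$ supported in charts,
with fixed $\psi_1,\psi_2\in C_0^\infty(\R)$, consider the localised Fourier
transform
\begin{equation}\label{I}
I[h,\varphi_1,\varphi_2](\txi,\teta)=\int e^{-i\tx\cdot\txi+is\eta_0}\,
\psi_1(t)\psi_2(s)\varphi_1(x)\,
\big(K(t-s)(\varphi_2e^{iy\cdot\eta})\big)(x)\,dx\,dt\,ds .
\end{equation}
For a cone $\Gamma\subset\R^8$ let $\Gamma_\Lambda$ be the part where
$\Lambda\le|(\txi,\teta)|\le2\Lambda$.

\begin{Lemma}\label{decay}
Let $(\tx_*,\txi_*,\ty_*,\teta_*)\notin C^+$ and $\teta_*\ne0$. There are
neighbourhoods $U_1$ of $\tx_*$ and $U_2$ of $\ty_*$ and a conic neighbourhood
$\Gamma$ of $(\txi_*,\teta_*)$ with the following property. If $\varphi_i\in\cS^0$
and $\psi_i\varphi_i$ is supported in $U_i$, $i=1,2$, then
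$I[h^\#,\varphi_1,\varphi_2]=O(\Lambda^{-N})$ on $\Gamma_\Lambda$ for every $N$.
\end{Lemma}

\begin{proof}
A partition of unity of mesh $\rho$ in each coordinate splits
$\psi_2\varphi_2e^{i\ty\cdot\teta}$ into $O(\rho^{-4})$ wave packets. As
$\rho=\Lambda^{-\delta}$, it suffices to show that the contribution $I_f$ of one
packet $f=\psi e^{is\eta_0}w$ is $O(\rho^N)$ for every $N$. We take $U_1,U_2,\Gamma$
small and $\Lambda$ large.

\medskip
\emph{Case 1: $\xi_{*0}$, $\eta_{*0}$ and $|\eta_*|_{h(y_*)}$ are not all equal.}
Integrating in $t$ and $s$ gives
\[
|I_f|\le C\,\|\hat\psi_1(\xi_0-L)\,\hat\psi(L-\eta_0)\,w\| .
\]
Two of the numbers $\xi_0,\eta_0,\nu$ differ by at least $2c\Lambda$ for a fixed
$c>0$. So every $\lambda>0$ is at distance at least $c\Lambda$ from one of the three.
Since $|\lambda^2-\nu^2|\ge(\lambda-\nu)^2$, the first estimate of Lemma \ref{spec}
and the rapid decay of $\hat\psi_1$ yield
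\[
|\hat\psi_1(\xi_0-\lambda)\,\hat\psi(\lambda-\eta_0)|
\le C_N\big(\rho^N+\Lambda^{-2N}|\lambda^2-\nu^2|^N\big).
\]
The spectral theorem and the second estimate of Lemma \ref{spec} give
$I_f=O(\rho^N)$.

\medskip
\emph{Case 2: $\xi_{*0}=\eta_{*0}=|\eta_*|_{h(y_*)}$.} This number is positive
because $\teta_*\ne0$. Hence $\xi_0,\eta_0\ge c\Lambda$ on $\Gamma_\Lambda$. We have
\[
\int K^\#(t-s)f(s)\,ds=2i\,(G^\#f)(t)+L^{-1}e^{-itL}\hat\psi(-L-\eta_0)\,w ,
\]
and the last term has norm $O(\rho^N)$ by Lemma \ref{spec}, as $L>0$. It remains to
estimate
\begin{equation}\label{rest}
\int e^{-i\tx\cdot\txi}\,\psi_1\varphi_1\,G^\#f\,d\tx .
\end{equation}
Let $H$ be the Hamiltonian vector field for $h$ and $\gamma_*$ its integral curve
through $(\ty_*,\teta_*/\eta_{*0})$. This curve misses $(\tx_*,\txi_*/\xi_{*0})$,
since our point is not in $C^+$. The field $H$ is locally Lipschitz, and $H^\#\to H$
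locally uniformly by \eqref{smooth}. By Gronwall's inequality, the curve $\gamma$ of
the packet is as close to $\gamma_*$ as we wish on a bounded time interval, once
$U_2$ and $\Gamma$ are small and $\Lambda$ is large. By \eqref{cut} and continuity,
the vector $v=(v_j(\tx,\txi/\Lambda))_{j\le2n}$ is therefore bounded away from zero
for $\tx\in U_1$. On $U_1$ we obtain
\[
e^{-i\tx\cdot\txi}=i\rho\sum_j\frac{v_j}{|v|^2}\,Y_j\,e^{-i\tx\cdot\txi},
\qquad\frac{v_j}{|v|^2}\in\cS^0 .
\]
After $N$ integrations by parts, \eqref{rest} becomes
\[
\rho^N\sum_{|\alpha|\le N}\int_{U_1}e^{-i\tx\cdot\txi}\,a_\alpha\,
Y^\alpha G^\#f\,d\tx,\qquad a_\alpha\in\cS^0 .
\]
This is $O(\rho^N)$ by Lemma \ref{energy}.
\end{proof}

We can now prove the theorem of Sanchez Sanchez and Schrohe.

\begin{Theorem}\label{main}
Let $h$ be of class $C^\tau$, $\tau>2$. Then
$WF'^{\,\tau-\frac32-\epsilon}(\om)\subset C^+$ for every $\epsilon>0$. In particular,
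the ground state is adiabatic of every order $N<\tau-3$.
\end{Theorem}

\begin{proof}
Choose $\delta<\min(\frac12,\frac\epsilon\tau)$, and let
$(\tx_*,\txi_*,\ty_*,\teta_*)\in T^*(M\times M)\setminus0$ lie outside $C^+$. Since
$\om(\ty,\tx)=\overline{\om(\tx,\ty)}$, the set $WF'^{\,\sigma}(\om)$ is invariant
under the exchange of $(\tx,\txi)$ and $(\ty,\teta)$. So is $C^+$, and we may assume
$\teta_*\ne0$.

Take $U_1,U_2,\Gamma$ from Lemma \ref{decay} and a test function
$\chi=\psi_1(t)\chi_1(x)\psi_2(s)\chi_2(y)$ supported in $U_1\times U_2$ with
$\chi(\tx_*,\ty_*)\neq0$. Then
\[
\widehat{\chi\om}(\txi,-\teta)=I[h,\varphi_1,\varphi_2](\txi,\teta)=:I
\]
with $\varphi_1,\varphi_2\in C^\tau$. Namely,
$(\varphi_1,\varphi_2)=(\chi_1\sqrt{\det h},\chi_2)$ if \eqref{kernel} is paired with
test functions by means of $dv_h$, and
$(\varphi_1,\varphi_2)=(\chi_1,\chi_2/\sqrt{\det h})$ if the coordinate measure is
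used. The argument is the same for both conventions.

Let $I^\#=I[h^\#,\varphi_1^\#,\varphi_2^\#]$. By Lemma \ref{lip} and \eqref{smooth},
for bounded $t,s$ and all $\eta$,
\[
\big\|\varphi_1K(t-s)(\varphi_2e^{iy\cdot\eta})
-\varphi_1^\#K^\#(t-s)(\varphi_2^\#e^{iy\cdot\eta})\big\|\le C\ell^\tau .
\]
For fixed $\eta$, Plancherel's theorem in the variables $(t,x,s)$ of \eqref{I} gives
\[
\int|I-I^\#|^2\,d\txi\,d\eta_0\le C\ell^{2\tau}.
\]
We integrate over $|\eta|\le2\Lambda$ and apply Lemma \ref{decay} to $I^\#$. For large
$\Lambda$ this yields
\[
\int_{\Gamma_\Lambda}|I|^2\,d\txi\,d\teta\le C\Lambda^3\ell^{2\tau}
=C\Lambda^{3-2\tau+2\tau\delta}.
\]
For $\sigma=\tau-\frac32-\epsilon$ the region $\Gamma_\Lambda$ thus contributes at most
$C\Lambda^{-2(\epsilon-\tau\delta)}$ to the integral \eqref{wf}. The sum over
$\Lambda=2^j$ converges, so the point is not in $WF'^{\,\sigma}(\om)$.
\end{proof}

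\begin{rem}
The regularity of $h$ entered only through \eqref{smooth} and the Lipschitz
continuity of $H$. Both hold for $C^{1,1}$ functions with $\tau=2$. Hence
$WF'^{\,\frac12-\epsilon}(\om)\subset C^+$ for $C^{1,1}$ metrics, which is the
endpoint statement of \cite{ss}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bs} M.~Sh. Birman and M.~Solomyak. Double operator integrals in a Hilbert
space. \emph{Integral Equations Operator Theory}, 47:131--168, 2003.

\bibitem{bony} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour
les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole
Norm. Sup.}, 14:209--246, 1981.

\bibitem{cds} F.~Colombini, E.~De Giorgi and S.~Spagnolo. Sur les \'equations
hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola
Norm. Sup. Pisa Cl. Sci.}, 6:511--559, 1979.

\bibitem{fnw} S.~A. Fulling, F.~J. Narcowich and R.~M. Wald. Singularity structure of
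the two-point function in quantum field theory in curved spacetime, II. \emph{Ann.
Physics}, 136:243--272, 1981.

\bibitem{hepp} K.~Hepp. The classical limit for quantum mechanical correlation
functions. \emph{Comm. Math. Phys.}, 35:265--277, 1974.

\bibitem{js} W.~Junker and E.~Schrohe. Adiabatic vacuum states on general spacetime
manifolds: definition, construction, and physical properties. \emph{Ann. Henri
Poincar\'e}, 3:1113--1181, 2002.

\bibitem{kl} S.~Klainerman. Uniform decay estimates and the Lorentz invariance of the
classical wave equation. \emph{Comm. Pure Appl. Math.}, 38:321--332, 1985.

\bibitem{mr} R.~Melrose and N.~Ritter. Interaction of nonlinear progressing waves for
semilinear wave equations. \emph{Ann. of Math.}, 121:187--213, 1985.

\bibitem{rad} M.~J. Radzikowski. Micro-local approach to the Hadamard condition in
quantum field theory on curved space-time. \emph{Comm. Math. Phys.}, 179:529--553, 1996.

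\bibitem{roz} J.~Rozendaal. Propagation of singularities for equations with $C^r$
coefficients for $r>1$. arXiv:2510.16182, 2025.

\bibitem{salo} M.~Salo. Stability for solutions of wave equations with $C^{1,1}$
coefficients. arXiv:math/0611457, 2006.

\bibitem{ss} Y.~Sanchez Sanchez and E.~Schrohe. Adiabatic ground states in non-smooth
spacetimes. arXiv:2207.01429, 2022.

\bibitem{causal} Y.~Sanchez Sanchez and E.~Schrohe. The Sobolev wavefront set of the
causal propagator in finite regularity. arXiv:2203.04362, 2022.

\bibitem{smith98} H.~F. Smith. A parametrix construction for wave equations with
$C^{1,1}$ coefficients. \emph{Ann. Inst. Fourier}, 48:797--835, 1998.

\bibitem{smith14} H.~F. Smith. Propagation of singularities for rough metrics.
\emph{Anal. PDE}, 7:1137--1178, 2014.

\bibitem{taylor} M.~E. Taylor. \emph{Pseudodifferential Operators and Nonlinear PDE}.
Birkh\"auser, 1991.

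\bibitem{tools} M.~E. Taylor. \emph{Tools for PDE}. American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
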